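\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\dto}{\rightsquigarrow}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\operatorname{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Nc}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\djb}{\mathrm{dj}}
\newcommand{\slb}{\mathrm{sl}}
\newcommand{\ex}{\mathrm{ex}}

\begin{document}

\title[Extrapolated block maxima]{Extrapolated block maxima and efficient estimation of the extremal index}
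\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rank-based block maxima estimators of the extremal index become more accurate when disjoint blocks are replaced by sliding blocks. We show that sliding blocks are still inefficient. Extrapolating the law of a block maximum from two shorter block lengths yields an estimator with the same asymptotic bias and a strictly smaller asymptotic variance, whatever the cluster structure. For the pseudo maximum likelihood estimator, the relative variance drops by $4\log2-5/2$, which is more than the gain of sliding over disjoint blocks. A local asymptotic minimax bound at moving maxima processes shows that no further reduction is possible in general. The limit theorem also covers the known disjoint and sliding blocks estimators, under fewer assumptions and for a wider range of block lengths.
\end{abstract}

\maketitle

\section{Introduction}

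Large values of a stationary time series tend to arrive in groups. The extremal index $\theta$ of Leadbetter \cite{Lea83} measures this tendency: $1/\theta$ is the limiting mean size of a group. Estimators of $\theta$ have been built from runs and blocks of threshold exceedances \cite{Hsi93,Rob09,RSF09,DN21}, from the times between exceedances \cite{FS03}, and from the ranks of block maxima.

The last approach is due to Northrop \cite{Nor15}. Berghaus and B\"ucher \cite[Theorem 3.2]{BB18} proved that the resulting pseudo maximum likelihood (PML) estimator is asymptotically normal, and that sliding blocks lower its relative variance by $3-4\log2\approx0.227$. B\"ucher and Jennessen \cite{BJ20} extended this to several moment estimators, whose variance is smaller for some time series and larger for others. Sliding blocks are the best sampling scheme in both papers, and the circular blocks of \cite{BS26} reproduce the sliding blocks variance. For the extreme value index of an i.i.d.\ sample, Oorschot and Zhou \cite{OZ20} do better by treating all subsets of a given size as blocks. That device ignores the time order, so it cannot be used for $\theta$.

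We first recall the known estimators. Let $(X_s)_{s\in\mathbb Z}$ be stationary with continuous cdf $F$, and put $V_s=1-F(X_s)$. We observe $X_1,\dots,X_n$, where $n=kb$ with integers $b=b_n$ (the block length) and $k=k_n$. For an interval of integers $I$, let
\[
Z_I=b\min_{s\in I}V_s,\qquad
\hat Z_I=\frac1k\Big(1+\#\big\{1\le s\le n: X_s>\max_{i\in I}X_i\big\}\Big),\qquad Z=Z_{(0,b]}.
\]
For large $b$, the variable $Z$ is approximately exponential with rate $\theta$, and $\hat Z_I$ is the rank-based version of $Z_I$. Fix an increasing function $\varphi$, called the score, with derivative $w$, and let
\[
\Psi(\theta)=\int_0^\infty\varphi(x)\theta e^{-\theta x}\dd x,\qquad \mu_b=\E\varphi(Z),\qquad \theta_b=\Psi^{-1}(\mu_b).
\]
Let $\hat S_t(x)$ be the proportion of the $n-t+1$ intervals $I\subset(0,n]$ of length $t$ for which $\hat Z_I>x$. Put $\hat S^{\slb}=\hat S_b$, and let $\hat S^{\djb}$ be the same proportion among the $k$ disjoint blocks $((i-1)b,ib]$. For $\bullet\in\{\djb,\slb\}$, the average of the $\varphi(\hat Z_I)$ and the associated estimator are
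\begin{equation}\label{eq:est}
\hat T^\bullet=\varphi(1/k)+\int_{1/k}^\infty w(x)\hat S^\bullet(x)\dd x,\qquad \hat\theta^\bullet=\Psi^{-1}(\hat T^\bullet).
\end{equation}
(If $\hat T^\bullet$ is outside the range of $\Psi$, set $\hat\theta^\bullet=1$.) The score $\varphi(x)=x$ gives the PML estimators of \cite{BB18}, up to a shift of $\hat T^\bullet$ by $1/k$. The scores $\log x$, $1-e^{-x}$ and $x^{1/p}$ give the CFG, madogram and root estimators of \cite{BJ20}, up to a factor $n/(n+1)$ in $\hat Z_I$. Neither difference affects the limit laws.

The new estimator changes only $\hat S^\bullet$. Choose an integer $r\le b/2$, put $m=b/r$, and define, with $0/0=0$,
\begin{equation}\label{eq:ex}
\hat S^{\ex}(x)=
\begin{cases}
\hat S_r(x)\,\big\{\hat S_{2r}(x)/\hat S_r(x)\big\}^{m-1},& x\le m,\\
\hat S_b(x),& x>m.
\end{cases}
\end{equation}
The \emph{extrapolated blocks estimator} $\hat\theta^{\ex}$ is given by \eqref{eq:est}. For $m=2$ it is the sliding blocks estimator. We shall let $m\to\infty$; the choice $r=\lfloor b/\log k\rfloor$ is always admissible. Products of the form \eqref{eq:ex} are familiar as numerical approximations for scan statistics (Naus \cite{Nau82}). For $1$-dependent sequences, approximations of this kind were justified by Haiman \cite{Hai99}; see also \cite{Ama12}. Here they serve to reduce variance.

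The paper makes three contributions. First, for every score and every time series covered by our conditions, $\hat\theta^{\ex}$ is asymptotically normal around the same value $\theta_b$ as $\hat\theta^{\slb}$, with a strictly smaller variance. For the PML score this requires no assumption beyond those of \cite{BB18}. Second, the conditions are weaker than those of \cite{BB18}, also for disjoint and sliding blocks. In particular they allow $k\asymp b^2$, the regime that balances the variance against a bias of order $1/b$ and that is excluded in \cite{BB18,BJ20}. Third, for the PML score the new variance is a local asymptotic minimax bound at moving maxima processes, including the max-autoregressive model.

Section~\ref{sec:pre} lists the assumptions and Section~\ref{sec:main} contains the limit theorem. The lower bound is the subject of Section~\ref{sec:eff}, and Section~\ref{sec:armax} works out an example. The lemmas behind the limit theorem are stated in Section~\ref{sec:aux} and proved in Appendix~\ref{app:A}. The lower bound is proved in Appendix~\ref{app:B}.

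\section{Mathematical preliminaries}\label{sec:pre}

For a fixed $c\in(0,1)$, let $\alpha(\ell)$ be the supremum of $|\Prob(A\cap B)-\Prob(A)\Prob(B)|$ over $A\in\sigma(V_s\wedge c:s\le0)$ and $B\in\sigma(V_s\wedge c:s\ge\ell)$. If $\xi$ and $\xi'$ are real variables measurable with respect to these two $\sigma$-fields, then $|\Cov(\xi,\xi')|\le4\|\xi\|_\infty\|\xi'\|_\infty\alpha(\ell)$. Exceedances are counted by
\[
N_t^{(x)}=\sum_{s=1}^t\ind(V_s\le x/t).
\]
For a finite measure $\nu$ on $\mathbb N_0^2\setminus\{(0,0)\}$, let $\mathrm{CP}(\nu)$ be the compound Poisson law with L\'evy measure $\nu$. We write $\nu[f(i,j)]$ for $\sum_{i,j}f(i,j)\nu(i,j)$.

\begin{condition}\label{cond}~
\begin{enumerate}[(i)]
\item \textbf{Clusters.} There are $\theta\in(0,1]$ and laws $\pi_2^{(\sigma)}$, $\sigma\in(0,1]$, on $\{(i,j):i\ge j\ge0,\ i\ge1\}$ such that, for all $x\ge y>0$ and as $t\to\infty$,
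\[
(N_t^{(x)},N_t^{(y)})\dto\mathrm{CP}(\nu_{x,y}),\qquad \nu_{x,y}=\theta x\,\pi_2^{(y/x)}.
\]
\item \textbf{Integrability.} For each $x>0$, the sequence $\{(N_t^{(x)})^2\}_{t\ge1}$ is uniformly integrable.
\item \textbf{Mixing.} $\alpha(\ell)=O(\ell^{-\eta})$ for some $\eta>2$ and some $c\in(0,1)$.
\item \textbf{Score.} $\varphi\in C^2(0,\infty)$, $w=\varphi'>0$, and $w(x)+x|w'(x)|\le C(x^{-1}+x^{a-1})$ for some $a\ge1$ and $C<\infty$.
\item \textbf{Block length.} $k\to\infty$ and $k=O(b^\kappa)$ for some $0<\kappa<2(\eta-a)$.
\end{enumerate}
\end{condition}

By (i), $\Prob(N_t^{(x)}=0)\to e^{-\theta x}$, so $\theta$ is the extremal index. Let $(\zeta_1^{(\sigma)},\zeta_2^{(\sigma)})\sim\pi_2^{(\sigma)}$. Taking limits of $\E N_t^{(x)}$, $\E N_t^{(y)}$ and $\Prob(N_t^{(y)}=0)$ gives
\begin{equation}\label{eq:mom}
\theta\E\zeta_1^{(\sigma)}=1,\qquad \theta\E\zeta_2^{(\sigma)}=\Prob(\zeta_2^{(\sigma)}>0)=\sigma .
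\end{equation}
For $x<y$, obtain $\nu_{x,y}$ from $\nu_{y,x}$ by exchanging the coordinates. The clusters enter our results through the covariance kernel
\[
\rho(x,y)=\nu_{x,y}\big[\{\theta i-\ind(i>0)\}\{\theta j-\ind(j>0)\}\big].
\]

For $\varphi(x)=x$, Condition~\ref{cond} follows from items (i)--(iii) of Condition~2.1 in \cite{BB18}. Their item (i) gives convergence of the two-level point process of exceedances, and hence our (i). Their item (ii) bounds a moment of order $2+\delta$ of $N_t^{(x)}$. Their item (iii) requires $\eta>3$ and $k=o(b^2)$. We do not need their bound on increments of $x\mapsto N_t^{(x)}$, their items (iv)--(vi), or their anticlustering assumption (2.2). Their bias assumption (vii) is needed only to replace $\theta_b$ by $\theta$.

The CFG score, the madogram score and the root scores with $p\ge1$ also satisfy (iv) with $a=1$. For these, Condition~\ref{cond} is weaker than the assumptions of \cite[Theorems 4.1--4.3]{BJ20}. In particular, the four extra technical assumptions made there for the CFG estimator are unnecessary. Root scores with $p<1$ are covered with $a=1/p$.

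\section{Main results}\label{sec:main}

Define
\[
\chi_{\djb}(u)=\sum_{j\ge2}\frac{u^j}{j!},\qquad
\chi_{\slb}(u)=\sum_{j\ge2}\frac2{j+1}\,\frac{u^j}{j!},\qquad
\chi_{\ex}(u)=0,
\]
and let $\Sigma_\bullet(x,y)=e^{-\theta(x+y)}\{\rho(x,y)+\chi_\bullet(\theta(x\wedge y))\}$.

\begin{theorem}\label{thm:main}
Assume Condition~\ref{cond}. There is $\eps>0$, depending only on $(\eta,\kappa,a)$, such that the following holds whenever $m\to\infty$ and $m=O(k^\eps)$. For $\bullet\in\{\djb,\slb,\ex\}$,
\[
\sqrt k\,(\hat\theta^\bullet-\theta_b)\dto\Nc\Big(0,\frac{\sigma_\bullet^2}{\Psi'(\theta)^2}\Big),\qquad
\sigma_\bullet^2=\int_0^\infty\!\!\int_0^\infty w(x)w(y)\Sigma_\bullet(x,y)\dd x\dd y .
\]
Moreover, $\theta_b\to\theta$ and $\sigma_{\ex}^2<\sigma_{\slb}^2<\sigma_{\djb}^2<\infty$.
\end{theorem}

The common centring matters. The variance of any blocks estimator can be lowered by shortening the blocks, but this changes $\theta_b$. Although $\hat\theta^{\ex}$ uses blocks of length $r=o(b)$, it keeps the bias $\theta_b-\theta$ of blocks of length $b$, up to $o(k^{-1/2})$.

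\begin{corollary}\label{cor:pml}
Let $\varphi(x)=x$. Under the assumptions of Theorem~\ref{thm:main},
\begin{align*}
\sigma_{\ex}^2&=4\int_0^1\frac{\E[\zeta_1^{(\sigma)}\zeta_2^{(\sigma)}]+\theta^{-1}\E[\zeta_1^{(\sigma)}\ind(\zeta_2^{(\sigma)}=0)]}{(1+\sigma)^3}\dd\sigma-\frac3{2\theta^2}\\
&=\sigma_{\slb}^2-\frac{4\log2-5/2}{\theta^2}=\sigma_{\djb}^2-\frac1{2\theta^2}.
\end{align*}
If in addition $\E Z=\theta^{-1}+o(k^{-1/2})$, then $\sqrt k(\hat\theta^{\ex}-\theta)\dto\Nc(0,\theta^4\sigma^2_{\ex})$. In particular, this holds with $r=\lfloor b/\log k\rfloor$ under the hypotheses of \cite[Theorem 3.2]{BB18}.
\end{corollary}

\begin{example}\label{ex:iid}
If $\theta=1$, as for independent data, then $\zeta_1^{(\sigma)}=1$ by \eqref{eq:mom}, so $\rho=0$. Hence $\hat\theta^{\ex}-\theta_b=o_\Prob(k^{-1/2})$ for every score. The sliding blocks variances in this case are $0.2726$ for the PML estimator \cite{BB18} and $0.1588$ for the CFG estimator \cite{BJ20}.
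\end{example}

\begin{remark}[Idea of the proof]
In the limit, clusters form a Poisson process. The kernel $\rho$ accounts for the number and the sizes of the clusters. The $j$th term of $\chi_\bullet$ accounts for $j$ clusters falling into one block, which is a matter of chance and says nothing about $\theta$. A block of length $r$ or $2r$ rarely contains two clusters, so these terms vanish for \eqref{eq:ex}. The main task is to show that the extrapolation error is $o(k^{-1/2})$, although $k^{-1/2}$ can be far smaller than the edge effect of a short block, which is typically of order $1/r$. This is Lemma~\ref{lem:extra}. As in \cite{BB18}, the effect of the ranks is expressed through the tail empirical process. We control the remainder by monotonicity and second moments, without a functional limit theorem.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $L_{n,K}^\bullet$ be the linear statistic in \eqref{eq:L}. By Lemma~\ref{lem:clt}, $L_{n,K}^\bullet\dto\Nc(0,\sigma_{\bullet,K}^2)$, where $\sigma_{\bullet,K}^2$ is the integral defining $\sigma_\bullet^2$ restricted to $[1/K,K]^2$. Lemmas~\ref{lem:bounds}(b),(d) and \ref{lem:cov} give $|\Sigma_\bullet(x,y)|\le v(x)v(y)$ with $v(x)=Cx^{1/4}(1+x)e^{-\theta x/32}$. Since $wv$ is integrable, $\sigma_{\bullet,K}^2\to\sigma_\bullet^2<\infty$ as $K\to\infty$. Together with Lemma~\ref{lem:lin}, this yields
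\[
\sqrt k(\hat T^\bullet-\mu_b)\dto\Nc(0,\sigma_\bullet^2).
\]
By Lemma~\ref{lem:bounds}(a) and $\eta>a$, the variables $\varphi(Z)$ are uniformly integrable, so $\mu_b\to\Psi(\theta)$. The derivative $\Psi'(\theta)=-\int_0^\infty xw(x)e^{-\theta x}\dd x$ is continuous and negative. Thus $\theta_b\to\theta$, and the mean value theorem gives the limit law of $\hat\theta^\bullet$. The strict inequalities hold because $w>0$ and $0<\chi_{\slb}<\chi_{\djb}$ on $(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pml}]
We have $\int_0^\infty\int_0^\infty e^{-u-v}(u\wedge v)^j\dd u\dd v=j!\,2^{-j}$. Therefore
\[
\theta^2(\sigma_{\djb}^2-\sigma_{\ex}^2)=\sum_{j\ge2}2^{-j}=\frac12,\qquad
\theta^2(\sigma_{\slb}^2-\sigma_{\ex}^2)=\sum_{j\ge2}\frac{2^{1-j}}{j+1}=4\log2-\frac52 .
\]
By \eqref{eq:mom}, for $\sigma\le1$,
\[
\rho(x,\sigma x)=\theta^3x\big\{\E[\zeta_1^{(\sigma)}\zeta_2^{(\sigma)}]+\theta^{-1}\E[\zeta_1^{(\sigma)}\ind(\zeta_2^{(\sigma)}=0)]-\theta^{-2}\big\}.
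\]
Substituting $y=\sigma x$ and using $\int_0^1(1+\sigma)^{-3}\dd\sigma=3/8$ gives the formula for $\sigma_{\ex}^2$. Finally, $\Psi(\theta)=1/\theta$ and $\theta_b=1/\E Z$.
\end{proof}

\section{Asymptotic efficiency}\label{sec:eff}

In this section $\varphi(x)=x$. Fix $C_0\ge1$ and $\varrho\in(0,1)$. Let $\mathcal A$ be the set of sequences $A=(A_j)_{j\ge0}$ with $0\le A_j\le C_0\varrho^j$ and $\max_jA_j=1$. Let $\Pi$ be any law on $\mathcal A$, and put
\[
\theta^{-1}=\int\sum_jA_j\,\Pi(\mathrm dA),\qquad \lambda(\mathrm dy,\mathrm dA)=\theta\dd y\,\Pi(\mathrm dA).
\]
Let $\{(\tau_i,y_i,A^{(i)})\}$ be a Poisson process on $\mathbb Z\times(0,\infty)\times\mathcal A$ whose intensity is the product of counting measure and $\lambda$. The moving maxima process
\begin{equation}\label{eq:mm}
X_s=\sup_{i:\,\tau_i\le s}A^{(i)}_{s-\tau_i}/y_i
\end{equation}
satisfies Condition~\ref{cond}(i)--(iii) with extremal index $\theta$ and any $\eta$; see Appendix~\ref{app:B}.

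\begin{theorem}\label{thm:eff}
Let $P$ be the law of \eqref{eq:mm}, and suppose that $\sigma_{\ex}^2>0$. Let $k\to\infty$ with $k=o(b^2)$, and choose $m$ as in Theorem~\ref{thm:main}. There are laws $P_{n,h}$, $h\in\mathbb R$, of stationary sequences with continuous margins, such that $P_{n,0}=P$ and the following statements hold.
\begin{enumerate}[(a)]
\item For each $h$ and all large $n$, $P_{n,h}$ satisfies Condition~\ref{cond}(i)--(iii), with (ii) and (iii) uniform in $n$. Its extremal index $\theta_{n,h}$ satisfies
\[
\theta_{n,h}^{-1}=\theta^{-1}+h\sigma_{\ex}^2k^{-1/2},\qquad \E_{n,h}Z=\theta_{n,h}^{-1}+o(k^{-1/2}).
\]
\item For each $h$, $\sqrt k(\hat\theta^{\ex}-\theta_{n,h})\dto G\sim\Nc(0,\theta^4\sigma_{\ex}^2)$ under $P_{n,h}$.
\item For all estimators $\tilde\theta_n=\tilde\theta_n(X_1,\dots,X_n)$ and every bounded, continuous, nondecreasing $\mathcal L:[0,\infty)\to[0,\infty)$,
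\[
\sup_{H\subset\mathbb R\text{ finite}}\ \liminf_{n\to\infty}\ \max_{h\in H}\ \E_{n,h}\mathcal L\big(\sqrt k\,|\tilde\theta_n-\theta_{n,h}|\big)\ge\E\mathcal L(|G|).
\]
\end{enumerate}
\end{theorem}

By (b), $\hat\theta^{\ex}$ attains the bound in (c). It is therefore optimal at these processes when all that is known about the bias is the assumption of \cite{BB18} at the given block length. Further knowledge, such as an expansion of $\theta_b-\theta$ in $b$, defines a different problem, to which the bound does not apply. We also do not claim a lower bound at every process satisfying Condition~\ref{cond}.

\section{Example: the max-autoregressive process}\label{sec:armax}

Let $X_s=\max\{(1-\theta)X_{s-1},\theta W_s\}$ with i.i.d.\ standard Fr\'echet variables $W_s$. This is \eqref{eq:mm} with $A_j=(1-\theta)^j$, so Theorem~\ref{thm:main} applies whenever $k\to\infty$ at most polynomially in $b$. Take $\varphi(x)=x$. By \cite[Section 6.1]{BB18}, $\theta^2\sigma_{\djb}^2=(2-\theta)/2$. Corollary~\ref{cor:pml} then gives
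\[
\theta^2\sigma_{\ex}^2=(1-\theta)/2 .
\]
The variable $F(\max_{1\le s\le b}X_s)$ has cdf $u^{1+\theta(b-1)}$, whence $\theta_b=\theta+(2-\theta)/b$. If $b\sim dn^{1/3}$ with $d>0$, it follows that
\[
n^{1/3}(\hat\theta^\bullet-\theta)\dto\Nc\big((2-\theta)/d,\ d\,\theta^4\sigma_\bullet^2\big).
\]
The infimum over $d$ of the second moment of this limit is proportional to $(\sigma_\bullet^2)^{2/3}$. The gain thus persists when each estimator is given its own best block length. The last column below shows the resulting ratio of asymptotic mean squared errors.

\begin{center}
\begin{tabular}{c|ccc|c}
$\theta$&$\theta^2\sigma^2_{\djb}$&$\theta^2\sigma^2_{\slb}$&$\theta^2\sigma^2_{\ex}$&$(\sigma^2_{\ex}/\sigma^2_{\slb})^{2/3}$\\\hline
0.25&0.875&0.648&0.375&0.69\\
0.50&0.750&0.523&0.250&0.61\\
0.75&0.625&0.398&0.125&0.46\\
1&0.500&0.273&0&0
\end{tabular}
\end{center}

\section{Auxiliary lemmas for Theorem~\ref{thm:main}}\label{sec:aux}

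Throughout this section and Appendix~\ref{app:A}, the assumptions of Theorem~\ref{thm:main} hold, $n$ is large, and $C$ denotes constants that do not depend on $n$. Put
\[
\gamma=1-1/\eta>1/2,\qquad \Lambda=k^{2\eps}\ge m.
\]
We shall need finitely many relations of the form $\Lambda^p=o(k^q)$ or $\Lambda^p=o(b^q)$, where $p,q>0$ depend only on $(\eta,\kappa,a)$. As $k=O(b^\kappa)$, they all hold for small $\eps$. This is how $\eps$ is chosen.

Let $S_t(x)=\Prob(Z_{(0,t]}>x)$. Define $S_{n,t}$ and $S_{n,\djb}$ like $\hat S_t$ and $\hat S^{\djb}$, with $Z_I$ in place of $\hat Z_I$. Put $\Delta_t=S_{n,t}-S_t$ and $\Delta_{\djb}=S_{n,\djb}-S_b$. Further, let
\[
N_I(x)=\sum_{s\in I}\ind(bV_s\le x),\qquad e_n(x)=k^{-1/2}\{N_{(0,n]}(x)-kx\}.
\]
Set $D^{\djb}=\sqrt k\Delta_{\djb}$ and $D^{\slb}=\sqrt k\Delta_b$. Set $D^{\ex}(x)=D^{\slb}(x)$ for $x>m$, and
\[
D^{\ex}(x)=\sqrt k\,S_b(x)\Big\{(m-1)\frac{\Delta_{2r}(x)}{S_{2r}(x)}-(m-2)\frac{\Delta_r(x)}{S_r(x)}\Big\},\qquad x\le m.
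\]
Finally, for $K>1$, let
\begin{equation}\label{eq:L}
W_n^\bullet(x)=D^\bullet(x)+\theta e^{-\theta x}e_n(x),\qquad L_{n,K}^\bullet=\int_{1/K}^Kw(x)W_n^\bullet(x)\dd x .
\end{equation}

\begin{lemma}[Tail and variance bounds]\label{lem:bounds}~
\begin{enumerate}[(a)]
\item $S_t$ is Lipschitz with constant $t/b$; in particular, $Z$ has a density $f_b\le1$. On $[0,2m]$ we have $S_r\ge S_{2r}\ge1/C$. For all $x\ge0$,
\[
S_b(x)\le C\{e^{-\theta x/8}+(b^{-1}\log b)^\eta\}.
\]
\item $\Var e_n(x)\le Cx$ for $x\le2\Lambda$.
\item For $t\in\{r,2r,b\}$ and $x,y\in[0,2\Lambda]$,
\[
k\Var\{\Delta_t(x)-\Delta_t(y)\}\le C(t/b)^2(|x-y|+|x-y|^\gamma).
\]
The bound for $\Delta_b$ also holds for $\Delta_{\djb}$.
\item $\|D^\bullet(x)\|_2\le Cx^{1/4}(1+x)(e^{-\theta x/32}+b^{-1/2})$ for $x\le\Lambda$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Extrapolation error]\label{lem:extra}
If $\beta\in(0,1)$ is fixed and $m^2\le b^\beta$, then
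\[
\sup_{x\le2m}\big|S_r(x)\{S_{2r}(x)/S_r(x)\}^{m-1}-S_b(x)\big|=O(b^{1-\eta(1-\beta)}).
\]
\end{lemma}

\begin{lemma}[Covariances]\label{lem:cov}
For $x,y>0$,
\[
\Cov\{e_n(x),e_n(y)\}\to\nu_{x,y}[ij],\qquad \Cov\{W_n^\bullet(x),W_n^\bullet(y)\}\to\Sigma_\bullet(x,y).
\]
\end{lemma}

\begin{lemma}[Linearization]\label{lem:lin}
For every $u>0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\Prob\big(|\sqrt k(\hat T^\bullet-\mu_b)-L_{n,K}^\bullet|>u\big)=0.
\]
\end{lemma}

\begin{lemma}[Normality of the linear term]\label{lem:clt}
For every $K>1$, $L_{n,K}^\bullet\dto\Nc(0,\sigma_{\bullet,K}^2)$.
\end{lemma}

\appendix

\section{Proofs of the auxiliary lemmas}\label{app:A}

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
(a) If $x<Z_{(0,t]}\le y$, then $bV_s\in(x,y]$ for some $s\in(0,t]$. This gives the Lipschitz bound. Next, $S_{2r}(2m)=\Prob(N_{2r}^{(4)}=0)\to e^{-4\theta}$.

For the tail bound, let $4\le x\le(8\eta/\theta)\log b$ and $t=\lceil b/x\rceil$. The block $(0,b]$ contains $j\ge x/4-1$ intervals of length $t$ separated by gaps of length $t$. On $\{Z>x\}$, each of them has $\min V_s>1/t$. For a single interval, this has probability at most $q=e^{-\theta/2}$ when $b$ is large. Splitting off one interval at a time gives
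\[
S_b(x)\le q^j+\alpha(t)/(1-q),
\]
which is the claim. Smaller $x$ are trivial, and larger $x$ follow by monotonicity.

(b) Let $p=x/b$ and $t=\lceil1/p\rceil$, so that $2tp\le4$. By Condition~\ref{cond}(ii),
\[
t\sum_{h=0}^t\Prob(V_0\le p,V_h\le p)\le\E(N_{2t}^{(4)})^2\le C.
\]
Also $\sum_{h>t}\alpha(h)\le Cp^{\eta-1}\le Cp$. Hence $\Var N_{(0,n]}(x)\le Cnp=Ckx$.

(c) Let $B$ be a subinterval of $[0,2\Lambda]$ or the complement of one, and let $p=\Prob(Z_{(0,t]}\in B)$. The indicators $\ind(Z_{(s,s+t]}\in B)$ have covariances bounded by $p$ in absolute value, and by $\alpha(h-t)$ at lags $h>t$. Since $\sum_{h\ge1}\min(p,h^{-\eta})\le Cp^\gamma$, the variance of their average is at most
\begin{equation}\label{eq:var}
C(tp+p^\gamma)/n.
\end{equation}
For $B=(x,y]$ we have $p\le(t/b)|x-y|$, and (c) follows from $1/b\le m^{-2}\le(t/b)^2$. For disjoint blocks the same argument gives the bound $Cp^\gamma/k$.

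(d) For $\bullet=\ex$ and $x\le m$, use (a) and (c) with $y=0$. In the other cases, use (c) if $x\le1$. If $x>1$, take $B=(x,\infty)$ in \eqref{eq:var} to get $\|D^\bullet(x)\|_2\le CS_b(x)^{\gamma/2}$. Then apply (a), noting that $\gamma/2>1/4$ and $\eta\gamma/2>1/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:extra}]
Fix $x\le2m$ and write $q_t=S_t(x)$, with $q_0=1$. All bounds below are uniform in $x$ and $t$. Let $\ell$ be $\lceil b^{1-\beta}\rceil$ or $\lceil b^{1-\beta}\rceil+1$, let $\pi=b^{-\beta/2}$, and fix an integer $J\ge4\eta/\beta$. Note that $r/\ell\to\infty$.

\emph{Step 1: a recursion.} We adapt the inclusion--exclusion identity for $1$-dependent sequences used in \cite{Hai99,Ama12}. For $t\ge(J+1)\ell$, let
\begin{gather*}
E_j=\{N_{(t-j\ell,\,t-(j-1)\ell]}(x)>0\},\qquad p_j=\Prob(E_1\cap\dots\cap E_j),\\
R_j=\Prob\big(\{N_{(0,t-j\ell]}(x)=0\}\cap E_1\cap\dots\cap E_j\big),
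\end{gather*}
so that $p_0=1$ and $R_0=q_t$. The $p_j$ do not depend on $t$, and $p_j\le\ell x/b\le C\pi$ for $j\ge1$. Keeping every second event gives
\[
R_{J+1}\le p_{J+1}\le(C\pi)^{J/2}+J\alpha(\ell)\le C\ell^{-\eta}.
\]
For $0\le j\le J$,
\[
R_j+R_{j+1}=\Prob\big(\{N_{(0,t-(j+1)\ell]}(x)=0\}\cap E_1\cap\dots\cap E_j\big)=p_jq_{t-(j+1)\ell}+O(\ell^{-\eta}),
\]
because a gap of length $\ell$ has opened. The alternating sum of these relations is
\begin{equation}\label{eq:rec}
q_t=\sum_{j=0}^J(-1)^jp_j\,q_{t-(j+1)\ell}+O(\ell^{-\eta}).
\end{equation}

\emph{Step 2: reduction to first order.} On $[1/2,2]$ we have $\sum_{j=0}^J(-1)^jp_jz^{-j}=1+O(\pi)$. By the intermediate value theorem, there is $z=z_\ell\in[1/2,2]$ with $z=\sum_{j=0}^J(-1)^jp_jz^{-j}$. Put $d_t=q_t-zq_{t-\ell}$ for $t\ge\ell$. By \eqref{eq:rec},
\[
d_t=\sum_{j=1}^J(-1)^jp_j\{q_{t-(j+1)\ell}-z^{-j}q_{t-\ell}\}+O(\ell^{-\eta}).
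\]
Since $q_{t-\ell}-z^jq_{t-(j+1)\ell}=\sum_{i=1}^jz^{i-1}d_{t-i\ell}$, we obtain
\[
|d_t|\le C\pi\max_{1\le i\le J}|d_{t-i\ell}|+C\ell^{-\eta},\qquad t\ge(J+1)\ell .
\]
Start from $|d_t|\le3$ and iterate $J$ times. This gives $|d_t|\le C\ell^{-\eta}$ for $t\ge(J^2+1)\ell$, and in particular for $t\ge r$.

\emph{Step 3: conclusion.} Now let $\ell=\lceil b^{1-\beta}\rceil$. For $t\ge r$, both $z_\ell q_{t+1}$ and $z_{\ell+1}q_t$ equal $q_{t+\ell+1}+O(\ell^{-\eta})$. Thus $q_{t+1}=\omega q_t+O(\ell^{-\eta})$ with $\omega=z_{\ell+1}/z_\ell$. As $q_{t+1}\le q_t$, this remains true with $\omega\wedge1$ in place of $\omega$, so assume $\omega\le1$. Iteration gives
\[
q_{2r}=\omega^rq_r+O(r\ell^{-\eta}),\qquad q_b=\omega^{r(m-1)}q_r+O(b\ell^{-\eta}).
\]
The map $u\mapsto u^{m-1}$ is $m$-Lipschitz on $[0,1]$. Hence $q_r(q_{2r}/q_r)^{m-1}=q_b+O(b\ell^{-\eta})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cov}]
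Write $\nu=\nu_{x,y}$, $z=x\vee y$ and $\mathbf N_t=(N_{(0,t]}(x),N_{(0,t]}(y))$.

\emph{Step 1: long intervals.} If $t/b\to\tau\in(0,\infty)$, then $\E|N_{(0,t]}(x)-N_t^{(\tau x)}|\to0$, and eventually $N_{(0,t]}(z)\le N_t^{(2\tau z)}$. So $\mathbf N_t\dto\mathrm{CP}(\tau\nu)$, with uniformly integrable squares. Counts on finitely many disjoint intervals of this kind are asymptotically independent. Indeed, deleting the last $\lfloor\sqrt b\rfloor$ indices of an interval changes its counts with probability $O(b^{-1/2})$, and $\alpha(\lfloor\sqrt b\rfloor)=O(b^{-1})$.

\emph{Step 2: short intervals.} Let $t\asymp r$. We claim that
\begin{equation}\label{eq:short}
(b/t)\E f(\mathbf N_t)\to\nu[f]\qquad\text{whenever }|f(i,j)|\le C(i+j)^2.
\end{equation}
Cut $(0,b]$ into $M=\lfloor b/t\rfloor$ intervals of length $t$ and a remainder of length $o(b)$. Since $M=o(\sqrt b)$, the deletion argument of Step 1 applies to these $M$ intervals. It shows that the generating function $g_t$ of $\mathbf N_t$ satisfies
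\[
g_t(u,v)^M\to\exp(-\nu[1-u^iv^j]),\qquad u,v\in[0,1].
\]
Hence $M(1-g_t(u,v))\to\nu[1-u^iv^j]$. By the continuity theorem for generating functions, $M\Prob(\mathbf N_t=(i,j))\to\nu(i,j)$ for $(i,j)\ne(0,0)$. The function $\phi(i)=i^2\ind(i>R)$ is superadditive, so $M\E\phi(N_{(0,t]}(z))\le\E\phi(N_{(0,b]}(z))$. The right side is uniformly small for large $R$, and \eqref{eq:short} follows.

In particular,
\[
2\E[N_{(0,t]}(z)N_{(t,2t]}(z)]=\E N_{(0,2t]}(z)^2-2\E N_{(0,t]}(z)^2=o(r/b).
\]
Two disjoint intervals $I,J$ inside a window of length $5r$ can be enlarged to adjacent intervals of length $5r$. Hence $\E[N_I(z)N_J(z)]=o(r/b)$, uniformly over such pairs.

Let each of $f,g$ be either $\mathrm{id}(i)=i$ or $\mathrm{sg}(i)=\ind(i>0)$. Both functions satisfy $f(N_{I\cap J})\le f(N_I)\le f(N_{I\cap J})+N_{I\setminus J}$. Therefore, uniformly over all intervals $I,J$ inside a window of length $5r$,
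\begin{equation}\label{eq:IJ}
\begin{split}
\E[f(N_I(x))g(N_J(y))]&=\E[f(N_{I\cap J}(x))g(N_{I\cap J}(y))]+o(r/b)\\
&=b^{-1}|I\cap J|\,\nu[f(i)g(j)]+o(r/b).
\end{split}
\end{equation}
The last equality follows from \eqref{eq:short}; it is uniform because the expectation is monotone in $|I\cap J|$.

\emph{Step 3: extrapolated blocks.} For $t\in\{r,2r\}$ put
\[
U_t^f(x)=\frac1{t\sqrt k}\sum_{s=0}^{n-t}\big\{f(N_{(s,s+t]}(x))-\E f(N_{(0,t]}(x))\big\}.
\]
Consider $\Cov\{U_t^f(x),U_{t'}^g(y)\}$ for $t,t'\in\{r,2r\}$. The summands are bounded by $2r$, so the lags $|h|>3r$ contribute $O(br^{1-\eta})=O(m^{\eta-1}b^{2-\eta})=o(1)$. Each of the other lags occurs $n-O(r)$ times, and for these the products of means contribute $O(1/m)$ in total. Since $\sum_h|(0,t]\cap(h,h+t']|=tt'$, \eqref{eq:IJ} yields
\[
\Cov\{U_t^f(x),U_{t'}^g(y)\}\to\nu[f(i)g(j)].
\]
The limit does not depend on $t,t'$, so $\|U_{2r}^{\mathrm{sg}}(x)-U_r^{\mathrm{sg}}(x)\|_2\to0$. Also $\|e_n(x)-U_r^{\mathrm{id}}(x)\|_2\to0$, as only the first and last $r$ observations are weighted differently. This proves the first assertion. Finally,
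\[
\sqrt k\,\Delta_t(x)=-\frac tb\,\frac n{n-t+1}\,U_t^{\mathrm{sg}}(x),
\]
while $S_r(x),S_{2r}(x)\to1$ and $m\to\infty$. Hence
\begin{equation}\label{eq:Wex}
\big\|W_n^{\ex}(x)-e^{-\theta x}\{\theta e_n(x)-U_r^{\mathrm{sg}}(x)\}\big\|_2\to0,
\end{equation}
which gives the second assertion for $\bullet=\ex$.

\emph{Step 4: disjoint and sliding blocks.} Let $u=\theta(x\wedge y)=\nu[\ind(i>0,j>0)]$. If two intervals $I,J$ of length $b$ have $|I\cap J|/b\to\xi$, then by Step 1
\[
\Cov\{\ind(Z_I>x),\ind(Z_J>y)\}\to e^{-\theta(x+y)}(e^{\xi u}-1).
\]
Pairs of intervals at distance at least $b$ are negligible by mixing. So $\Cov\{D^\bullet(x),D^\bullet(y)\}$ converges to $e^{-\theta(x+y)}$ times $e^u-1$ for disjoint blocks, and times $2\int_0^1(e^{\xi u}-1)\dd\xi$ for sliding blocks. In both cases this factor equals $u+\chi_\bullet(u)$.

Next, $\Cov\{e_n(x),D^\bullet(y)\}$ is an average over blocks $I$ of $\Cov\{N_{(0,n]}(x),\ind(N_I(y)=0)\}$. The indices outside $I$ contribute at most $2\sum_{h\ge1}\min\{x/b,\alpha(h)\}=o(1)$. By Step 1, the contribution of the indices inside $I$ converges to
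\[
e^{-\theta y}\nu[i\ind(j=0)]-e^{-\theta y}\nu[i]=-e^{-\theta y}\nu[i\ind(j>0)].
\]
Adding the four covariances gives $\Sigma_\bullet(x,y)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lin}]
Let
\[
G_n(z)=k^{-1}\big(1+\#\{1\le s\le n:bV_s<z\}\big),\qquad Q_n(x)=\sup\{z\in[0,b]:G_n(z)\le x\},
\]
with $\sup\emptyset=0$. Almost surely $\hat Z_I=G_n(Z_I)$, even if the sample has ties. For $z\in(0,b]$ we have $G_n(z)>x$ if and only if $z>Q_n(x)$. Thus $\hat S_t=S_{n,t}\circ Q_n$, and likewise for disjoint blocks.

\emph{Step 1: a good event.} Put $\delta=\Lambda k^{-1/3}$. Let $\Omega_n$ be the event that
\[
|G_n(z)-z|\vee|\Delta_r(z)|\vee|\Delta_{2r}(z)|\le\delta\quad\text{for all }z\le2\Lambda,
\]
and that $G_n(2^j)\le4^j$ for all integers $j$ with $2^j\ge\Lambda/2$. By monotonicity and Lemma~\ref{lem:bounds}(a), the first requirement holds if the centred processes are at most $\delta/3$ in absolute value on a grid of $O(\Lambda/\delta)$ points with mesh at most $\delta/3$. By Chebyshev's inequality and Lemma~\ref{lem:bounds}(b),(c), this fails with probability $O(\Lambda^2/(k\delta^3))=O(1/\Lambda)$. By Markov's inequality, the second requirement also fails with probability $O(1/\Lambda)$. So $\Prob(\Omega_n)\to1$. On $\Omega_n$ we have $|Q_n(x)-x|\le\delta$ for $x\le\Lambda$.

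\emph{Step 2: truncation.} On $\Omega_n$, $\hat Z_I>\Lambda$ implies $Z_I>\Lambda/2$ and $\hat Z_I\le4(Z_I^2\wedge b)$. By Lemma~\ref{lem:bounds}(a),
\[
\E\Big[\ind_{\Omega_n}\int_\Lambda^\infty w\hat S^\bullet\Big]\le C\E[(Z^2\wedge b)^a\ind(Z>\Lambda/2)]\le C\{e^{-\theta\Lambda/20}+b^{a-\eta}\log^\eta b\}.
\]
This is $o(k^{-1/2})$ because $\kappa<2(\eta-a)$. The last bound also applies to $\int_\Lambda^\infty wS_b$. Moreover, $|\E\varphi(Z\vee k^{-1})-\mu_b|\le\int_0^{1/k}xw(x)\dd x\le C/k$. Hence
\begin{equation}\label{eq:trunc}
\hat T^\bullet-\mu_b=\int_{1/k}^\Lambda w\,(\hat S^\bullet-S_b)+o_\Prob(k^{-1/2}).
\end{equation}

\emph{Step 3: local oscillations.} For $t\in\{r,2r,b,\djb\}$ and $x\le\Lambda$, let
\[
\omega_t(x)=\sup\{|\Delta_t(y)-\Delta_t(x)|:y\ge0,\ |y-x|\le\delta\}.
\]
Use a grid of $O(\delta/h)$ points with mesh at most $h=(\delta^{1+\gamma}/k)^{1/3}\le\delta$. Monotonicity and Lemma~\ref{lem:bounds}(a),(c) give
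\[
\E\omega_t(x)\le h+C\{(\delta/h)\,\delta^\gamma/k\}^{1/2}\le Ch\le C\Lambda k^{-(4+\gamma)/9}.
\]
Note that $(4+\gamma)/9>1/2$. Define $R^\bullet$ by
\[
\hat S^\bullet(x)=S_b(Q_n(x))+k^{-1/2}D^\bullet(x)+R^\bullet(x).
\]
On $\Omega_n$ we have $|R^\bullet(x)|\le\omega_b(x)+\omega_{\djb}(x)$, unless $\bullet=\ex$ and $x\le m$.

In the remaining case, put $y=Q_n(x)\le2m$ and $u_t=\Delta_t(y)/S_t(y)$, so that $|u_t|\le C\delta$ on $\Omega_n$. Choose $\beta$ with $\eta(1-\beta)-1>\kappa/2$. The error in Lemma~\ref{lem:extra} is then $O(k^{-1/2-\eps_1})$, where $\eps_1>0$ depends only on $(\eta,\kappa)$. As $m\delta\to0$,
\begin{align*}
\hat S^{\ex}(x)&=\{S_b(y)+O(k^{-1/2-\eps_1})\}(1+u_{2r})^{m-1}(1+u_r)^{2-m}\\
&=S_b(y)+k^{-1/2}\widetilde D(y)+O(k^{-1/2-\eps_1}+m^2\delta^2),
\end{align*}
where $k^{-1/2}\widetilde D(y)=S_b(y)\{(m-1)u_{2r}-(m-2)u_r\}$. The ratios $S_b/S_r$ and $S_b/S_{2r}$ are bounded and $C$-Lipschitz on $[0,2m]$. Replacing $y$ by $x$ in $\widetilde D$ therefore gives
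\[
|R^{\ex}(x)|\le C\{k^{-1/2-\eps_1}+m^2\delta^2+m\omega_r(x)+m\omega_{2r}(x)\}\quad\text{on }\Omega_n.
\]
Since $\int_{1/k}^\Lambda w\le C\Lambda^a$, in all cases $\E[\ind_{\Omega_n}\int_{1/k}^\Lambda w|R^\bullet|]=o(k^{-1/2})$ for small $\eps$.

Let $\psi(z)=\varphi((z\vee k^{-1})\wedge\Lambda)$. We have $S_b(Q_n(x))=\int\ind(G_n(z)>x)f_b(z)\dd z$. Thus \eqref{eq:trunc} and Fubini's theorem give
\begin{equation}\label{eq:two}
\sqrt k(\hat T^\bullet-\mu_b)=\int_{1/k}^\Lambda wD^\bullet+\int_0^b\sqrt k\{\psi(G_n(z))-\psi(z)\}f_b(z)\dd z+o_\Prob(1).
\end{equation}

\emph{Step 4: restriction to $[1/K,K]$.} By Lemma~\ref{lem:bounds}(d), the part of the first integral outside $[1/K,K]$ tends to $0$ in $L^1$ as $n\to\infty$ and then $K\to\infty$. For the second integral, put
\[
\phi_n(z)=\sqrt k\,\E\big[\ind_{\Omega_n}|\psi(G_n(z))-\psi(z)|\big].
\]
This vanishes for $z>2\Lambda$. For $1/k\le z\le2\Lambda$, Lemma~\ref{lem:bounds}(b) gives $\E(G_n(z)-z)^2\le Cz/k$. Hence $\phi_n(z)\le Cz^{a-1/2}$ for $z\ge1$. For $1/k\le z\le1$, we have $1/k\le G_n(z)\le2$ on $\Omega_n$, so
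\[
|\psi(G_n(z))-\psi(z)|\le C\Big|\log\frac{G_n(z)}z\Big|\le C\frac{|G_n(z)-z|}z+C\log(kz)\ind\{G_n(z)<z/2\}.
\]
The last event has probability at most $C/(kz)$, whence $\phi_n(z)\le Cz^{-1/2}$. For $z<1/k$, Jensen's inequality gives $\phi_n(z)\le C\sqrt k\E\log(kG_n(z))\le C\sqrt k\le Cz^{-1/2}$. On $\Omega_n$, the part of the second integral outside $[1/K,K]$ thus has $L^1$-norm at most
\[
CK^{-1/2}+C\E[Z^a\ind(Z>K)].
\]
By Lemma~\ref{lem:bounds}(a), this tends to $0$ as $n\to\infty$ and then $K\to\infty$.

On $\Omega_n$ and for $z\in[1/K,K]$, Taylor's formula gives
\[
\sqrt k\{\psi(G_n(z))-\psi(z)\}=w(z)e_n(z)+O(k^{-1/2}+\sqrt k\delta^2)
\]
outside a finite set, and the error tends to $0$.

It remains to replace $f_b(z)$ by $\theta e^{-\theta z}$. Their difference $d_n$ is bounded by $1$, and its integral over every interval tends to $0$. Hence $\iint H(x,y)d_n(x)d_n(y)\dd x\dd y\to0$ for every integrable $H$. By Lemmas~\ref{lem:bounds}(b) and~\ref{lem:cov}, $w(x)w(y)\Cov\{e_n(x),e_n(y)\}$ converges in $L^1([1/K,K]^2)$. Therefore $\Var\int_{1/K}^Kwe_nd_n\to0$.
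\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:clt}]
By Lemmas~\ref{lem:bounds} and~\ref{lem:cov} and dominated convergence, $\Var L_{n,K}^\bullet\to\sigma_{\bullet,K}^2$. Group the terms of $L_{n,K}^\bullet$ according to the block $((i-1)b,ib]$ in which the observation lies or the interval starts. Adding the intervals that extend beyond $n$ costs $O(k^{-1/2})$ in $L^2$. Up to this error, $L_{n,K}^\bullet=k^{-1/2}\sum_{i=1}^k\xi_i$. Here $(\xi_i)$ is stationary and centred, and $\xi_i$ is a function of the $V_s\wedge c$ with $s\in((i-1)b,(i+1)b]$.

A sliding interval of length $t$ enters $\xi_i$ with weight $O(1/t)$, and each exceedance lies in at most $t$ such intervals. Hence
\[
|\xi_i|\le C\{1+N_{((i-1)b,(i+1)b]}(K)\}\le Cb,
\]
and the $\xi_i^2$ are uniformly integrable. For any functions of the $\xi_i$ bounded by $Cb$, the covariances at lags $j\ge3$ have absolute sum at most
\begin{equation}\label{eq:lags}
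Cb^2\sum_{j\ge1}\alpha(jb)=O(b^{2-\eta})=o(1).
\end{equation}
Let $\xi_i'$ be $\xi_i\ind(|\xi_i|\le k^{1/20})$ minus its mean. By \eqref{eq:lags} and uniform integrability, $k^{-1/2}\sum_i(\xi_i-\xi_i')\to0$ in $L^2$. Moreover, for any $p\to\infty$,
\[
p^{-1}\Var(\xi_1'+\dots+\xi_p')=\sum_{|j|\le2}\Cov(\xi_0,\xi_j)+o(1)\to\sigma_{\bullet,K}^2,
\]
where the limit is identified by taking $p=k$.

Now use Bernstein's method, with big groups of $p=\lfloor k^{2/5}\rfloor$ summands and small groups of $q=\lfloor k^{1/3}\rfloor$ summands. The small groups and the remainder contribute a variance $O(q/p+p/k)$. Replacing the big groups by independent copies changes the characteristic function by $O(k^{3/5}\alpha((q-1)b))=o(1)$. Each big group sum is $O(k^{9/20})=o(\sqrt k)$, so Lindeberg's theorem completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:eff}}\label{app:B}

\emph{Step 1: a class of processes.} In \eqref{eq:mm}, replace $\lambda$ by a measure $\lambda'$ of the following form. For some $y_0>0$, it has a density in $[1/2,2]$ with respect to $\lambda$ on $\{y>y_0\}$, and it equals $\theta\dd y\,\Pi'(\mathrm dA)$ on $\{y\le y_0\}$, where $\Pi'$ is a law on $\mathcal A$. The constants in this step do not depend on $\lambda'$.

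Say that a point $(\tau,y,A)$ \emph{hits} $s\ge\tau$ at level $u$ if $y<uA_{s-\tau}$. Then $X_s>1/u$ if and only if some point hits $s$. Put
\[
q(u)=\lambda'(y<u),\qquad p(u)=\int\sum_j\ind(y<uA_j)\dd\lambda'.
\]
These functions are continuous, and $\theta u/2\le q(u)\le p(u)\le Cu$. The points with $\tau\le0$ that hit some $s\ge\ell$ have total intensity $O(u\varrho^\ell)$. Each $A\in\mathcal A$ attains its maximum at an index bounded by a constant. Consequently,
\begin{equation}\label{eq:max}
\Prob(X_s\le1/u)=e^{-p(u)},\qquad \Prob\Big(\max_{1\le s\le t}X_s\le1/u\Big)=e^{-tq(u)+O(u)}.
\end{equation}

The past $(X_s)_{s\le0}$ depends only on the points with $\tau\le0$. Deleting these points changes $(V_s\wedge\frac12)_{s\ge\ell}$ with probability $O(\varrho^\ell)$. Hence $\alpha(\ell)=O(\varrho^\ell)$ for $c=1/2$, which gives Condition~\ref{cond}(iii).

The level corresponding to $N_t^{(x)}$ is $u=O(1/t)$. A point with $1\le\tau\le t$ makes at most $C\{1+\log(u/y)\}\ind(y<u)$ hits. For $\tau\le0$, the same bound holds for its hits in $(0,t]$, with $C_0u\varrho^{1-\tau}$ in place of $u$. The total number of hits in $(0,t]$ therefore has bounded cumulants up to order three. It dominates $N_t^{(x)}$, which gives (ii).

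With probability $1-O(1/t)$, no $s\in(0,t]$ is hit twice and no point hits both $(0,t]$ and its complement. Put $1/\theta'=\int\sum_jA_j\dd\Pi'$. For $u\le y_0$ we have $p(u)=\theta u/\theta'$, so $u\sim\theta'x/(\theta t)$. After rescaling $y$, this proves (i) with extremal index $\theta'$. Away from the origin, $\nu_{x,x'}$ is the image of $\theta'\dd y\,\Pi'(\mathrm dA)$ under
\[
(y,A)\mapsto\Big(\sum_j\ind(y<xA_j),\ \sum_j\ind(y<x'A_j)\Big).
\]
For $\lambda'=\lambda$, it follows that $\sigma_{\ex}^2=\int g^2\dd\lambda$, where
\begin{equation}\label{eq:g}
g(y,A)=\int_0^\infty e^{-\theta x}\Big\{\theta\sum_j\ind(y<xA_j)-\ind(y<x)\Big\}\dd x=\sum_je^{-\theta y/A_j}-\frac{e^{-\theta y}}\theta .
\end{equation}
We have $g\ge-1/\theta$ and $|g|\le C\{1+\log_+(1/y)\}e^{-\theta y/2}$.

\emph{Step 2: the alternatives.} Put $g_n=g\wedge k^{1/8}$ and $\epsilon=hk^{-1/2}$, and define $\theta_{n,h}$ by the formula in (a). Since $\sigma_{\ex}^2>0$, Example~\ref{ex:iid} shows that $\theta<1$. Enlarge $C_0$ so that $\mathcal A$ contains a sequence $(1,\dots,1,0,\dots)$ with more than $1/\theta$ ones. For large $n$, some mixture $\Pi'$ of $\Pi$ with the point mass at this sequence or at $(1,0,\dots)$ has $\theta'=\theta_{n,h}$. For $h=0$ take $\Pi'=\Pi$.

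Let $P_{n,h}$ be the law from Step 1 with this $\Pi'$, with $y_0=n^{-2}$, and with density $1+\epsilon g_n(by,A)$ on $\{y>y_0\}$. For the finitely many $n$ for which this is not defined, put $P_{n,h}=P$. Step 1 proves (a), except for the expansion of $\E_{n,h}Z$.

The functions
\[
\dot q_n(x)=\int g_n\ind(y<x)\dd\lambda,\qquad \dot p_n(x)=\int g_n\sum_j\ind(y<xA_j)\dd\lambda
\]
are $Ck^{1/8}$-Lipschitz and vanish at $0$. We have
\[
bq(x/b)=\theta x+\epsilon\dot q_n(x)+O(1/k),\qquad bp(x/b)=x+\epsilon\dot p_n(x)+R(x).
\]
The remainders come from $\{y\le n^{-2}\}$, and $R$ has total variation $O((1+x)/k)$ on $[0,x]$. If $X'$ is an independent copy of $X_0$, then $\E Z=b\,\Prob(X'>\max_{1\le s\le b}X_s)$. By \eqref{eq:max} and \eqref{eq:g},
\begin{align*}
\E_{n,h}Z&=\int_0^\infty e^{-bq(x/b)+O(x/b)}\dd\{bp(x/b)\}\\
&=\frac1\theta+\epsilon\int_0^\infty e^{-\theta x}\{\theta\dot p_n(x)-\dot q_n(x)\}\dd x+O(k^{-3/4}+b^{-1})\\
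&=\frac1\theta+\epsilon\int g_ng\dd\lambda+o(k^{-1/2}).
\end{align*}
Since $\int g_ng\dd\lambda\to\sigma_{\ex}^2$, (a) follows.

\emph{Step 3: the lower bound.} By Mecke's formula and \eqref{eq:max}, the probability that a point with $\tau\le-b$ attains the supremum in \eqref{eq:mm} for some $s\ge1$ is at most
\[
\sum_{s\ge1}\sum_{\tau\le-b}2\theta\int_0^\infty\exp\{-\theta y/(2C_0\varrho^{s-\tau})\}\dd y=O(\varrho^b).
\]
The probability that there is a point with $-b<\tau\le n$ and $y\le n^{-2}$ is $O(1/n)$. Let $P_{n,h}'$ be the law of the Poisson process on $\{-b<\tau\le n\}$ whose intensity has density $1+\epsilon g_n(by,A)$ for all $y>0$. Up to $o(1)$ in total variation, the law of $(X_1,\dots,X_n)$ under $P_{n,h}$ is then the image of $P_{n,h}'$ under a map that does not depend on $h$. It thus suffices to prove (b) and (c) under $P_{n,h}'$.

Under $P_{n,0}'$, the points $(by_i,A^{(i)})$ form a Poisson process with intensity $(k+1)\lambda$. Let
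\[
\Gamma_n=k^{-1/2}\Big\{\sum_ig_n(by_i,A^{(i)})-(k+1)\int g_n\dd\lambda\Big\}.
\]
Since $g\in L^1(\lambda)\cap L^4(\lambda)$, we have $\Var\Gamma_n\to\sigma_{\ex}^2$ and $\Gamma_n\dto\Nc(0,\sigma_{\ex}^2)$. Moreover,
\[
\log\frac{\mathrm dP_{n,h}'}{\mathrm dP_{n,0}'}=\sum_i\log\{1+\epsilon g_n(by_i,A^{(i)})\}-(k+1)\epsilon\int g_n\dd\lambda=h\Gamma_n-\frac{h^2\sigma_{\ex}^2}2+o_\Prob(1).
\]
The experiments are thus locally asymptotically normal with information $I=\sigma_{\ex}^2$. Also $\sqrt k(\theta_{n,h}-\theta)\to\dot\theta h$ with $\dot\theta=-\theta^2\sigma_{\ex}^2$. In this situation the H\'ajek--Le Cam minimax theorem \cite[Theorem 3.11.5]{VW96} bounds the left side of (c) from below by $\E\mathcal L(|G|)$, where $G\sim\Nc(0,\dot\theta^2/I)$. As $\dot\theta^2/I=\theta^4\sigma_{\ex}^2$, this is (c).

\emph{Step 4: attainment.} Work under $P$, and define $\dot p,\dot q$ like $\dot p_n,\dot q_n$ with $g$ in place of $g_n$. For a set $B$ of points with finite intensity, the independence properties of the Poisson process give
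\[
\Cov\{\ind(B\text{ is occupied}),\Gamma_n\}=k^{-1/2}\,\Prob(B\text{ is empty})\int_{B\cap\{-b<\tau\le n\}}g_n(by,A),
\]
where the integral is taken with respect to the intensity. Let $u=-\log(1-x/b)$, so that $bu\to x$. If $B$ is the set of points that hit a given $s\in(0,n]$ at level $u$, the integral is $b^{-1}\{\dot p(x)+o(1)\}$. If $B$ is the set of points that hit a given subinterval of length $r$, it is $(r/b)\{\dot q(x)+o(1)\}$. Both statements are uniform in the position. Hence
\[
\Cov\{e_n(x),\Gamma_n\}\to\dot p(x),\qquad \Cov\{U_r^{\mathrm{sg}}(x),\Gamma_n\}\to\dot q(x).
\]
By \eqref{eq:Wex}, dominated convergence and \eqref{eq:g},
\[
\lim_{K\to\infty}\lim_{n\to\infty}\Cov(L_{n,K}^{\ex},\Gamma_n)=\int_0^\infty e^{-\theta x}\{\theta\dot p(x)-\dot q(x)\}\dd x=\sigma_{\ex}^2.
\]
The variances of $L_{n,K}^{\ex}$ and $\Gamma_n$ have the same limit, so the variance of their difference tends to $0$. Lemma~\ref{lem:lin}, together with (a) for $h=0$, now gives $\sqrt k(\hat T^{\ex}-\theta^{-1})=\Gamma_n+o_\Prob(1)$. By Le Cam's third lemma, this statistic converges to $\Nc(h\sigma_{\ex}^2,\sigma_{\ex}^2)$ under $P_{n,h}'$. Equivalently, $\sqrt k(\hat T^{\ex}-\theta_{n,h}^{-1})\dto\Nc(0,\sigma_{\ex}^2)$, and the delta method gives (b). \qed

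\end{document}
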